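\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\bg}{\mathsf{big}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Oh}{\mathcal{O}}

\title{Distances are $\Oh(\sqrt n\log n)$-approximable on graph associahedra\\ and hard to approximate on tree associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
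\maketitle

\begin{abstract}
The vertices of the graph associahedron of a connected graph $G$ are the elimination trees of $G$, and its edges are the rotations between them. Computing distances on this polytope is $\NP$-hard, and Cunha, Sau, Souza, and Valencia-Pabon proved that it is fixed-parameter tractable in the distance. We study how well distances can be approximated in polynomial time. We give a deterministic $\Oh(\sqrt n\log n)$-approximation algorithm for every $n$-vertex graph $G$. To our knowledge, no sublinear ratio was known. The algorithm rests on a separator argument, applied to a diagram that records a shortest rotation sequence.

On the negative side, we prove that the distance is $\NP$-hard to approximate within the almost polynomial factor $n^{1/(\log\log n)^{c}}$, for some constant $c$, even if $G$ is a tree of radius three or a tree of maximum degree three. Under the Sliding Scale Conjecture the factor becomes $n^{\varepsilon}$. Thus the constant-factor approximation known for the classical associahedron, where $G$ is a path, does not extend to trees. It also follows that hypergraphic polytopes admit no logarithmic approximation unless $\mathsf P=\NP$, which answers a question of Cunha et al.
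\end{abstract}

\section{Introduction}\label{sec:intro}

A connected graph $G$ can be dismantled by deleting a vertex $v$ and then treating each connected component of $G-v$ in the same way. The record of this process is an \emph{elimination tree} of $G$: its root is $v$, and the subtrees of the root are the records for the components of $G-v$. If $u$ is the parent of $v$ in such a tree, then deleting $v$ just before $u$, instead of just after it, gives another elimination tree. This operation is the \emph{rotation} of $uv$. The least number of rotations leading from a tree $T$ to a tree $T'$ is their \emph{rotation distance} $\dist(T,T')$.

Elimination trees and rotations are the vertices and edges of a polytope, the \emph{graph associahedron} of $G$~\cite{CD06,Pos09}. Paths yield the classical associahedra, whose vertices are binary search trees. Cycles, stars, and complete graphs yield cyclohedra, stellohedra, and permutahedra. When $G$ is a tree one speaks of a \emph{tree associahedron}.

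\paragraph{Related work on graph associahedra.}
The diameter of these polytopes has been studied for paths~\cite{STT88,Pou14}, trees~\cite{CLP18}, caterpillars~\cite{Ber22}, and general graphs~\cite{MP15,CPV22}. Much less is known about finding a short path between two given vertices. The problem is polynomial for complete graphs and complete split graphs~\cite{CPV24}. Ito et al.~\cite{Ito23} proved it $\NP$-hard for general graphs, and Dorfer~\cite{Dor26} recently did so for paths. Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV} showed that it is fixed-parameter tractable in the distance $k$, with a tower-type dependence on $k$.

For large distances it is natural to turn to approximation. When $G$ is a path, there is a $2$-approximation algorithm~\cite{CS10}. For a general $n$-vertex graph, rebuilding $T'$ from the root down easily gives ratio $n$. We are not aware of a better published ratio, nor of a published result excluding a constant one. Lower bounds are known for the larger class of \emph{hypergraphic polytopes}. There, Cardinal and Steiner~\cite{CS25} proved $\mathsf{APX}$-hardness and gave an algorithm whose ratio is the maximum codegree. Cunha et al.~\cite{CSSV} raised the lower bound to $\Omega(\log(|V|+|\mathcal E|))$ for a hypergraph $(V,\mathcal E)$, and asked whether some algorithm matches it.

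\paragraph{Our results.}
We consider the following optimization problem.

\begin{center}
\fbox{\parbox{.9\textwidth}{\textsc{Minimum Rotation Distance}\\[2pt]
\textbf{Instance:} A connected graph $G$ on $n$ vertices and elimination trees $T,T'$ of $G$.\\
\textbf{Task:} Find a shortest sequence of rotations from $T$ to $T'$.}}
\end{center}

Our main result holds without any assumption on $G$.

\begin{theorem}\label{thm:main}
\textsc{Minimum Rotation Distance} has a deterministic polynomial-time $\Oh(\sqrt n\log n)$-approximation algorithm. More precisely, if $k=\dist(T,T')$, then the algorithm returns a rotation sequence of length
\[
\Oh\bigl(\min\{\,k\sqrt n\,\log n,\ \ n\sqrt k\,\log n,\ \ k^{3/2}\log^2 n\,\}\bigr).
\]
\end{theorem}

On trees this gives ratio $\Oh(n^{1/3}\log^2 n)$ (cf.\ Corollary~\ref{cor:trees}). In view of the results for paths and stars, one might expect a far better ratio there. Our second theorem shows that a nearly polynomial loss is unavoidable, already on very simple trees.

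\begin{theorem}\label{thm:hard}
There is a constant $c$ such that it is $\NP$-hard to approximate $\dist(T,T')$ within a factor $n^{1/(\log\log n)^c}$. This holds if $G$ is restricted to trees of radius at most three, and also if $G$ is restricted to trees of maximum degree three. If the Sliding Scale Conjecture is true, then in both cases the factor can be replaced by $n^{\varepsilon}$ for some $\varepsilon>0$.
\end{theorem}

So, under that conjecture and $\mathsf P\ne\NP$, the best polynomial-time ratio on graph associahedra lies between $n^{\varepsilon}$ and $n^{1/2+o(1)}$. Tree associahedra are hypergraphic polytopes with quadratically many hyperedges, so Theorem~\ref{thm:hard} also answers the question of~\cite{CSSV} negatively (cf.\ Corollary~\ref{cor:hyper}).

\paragraph{Organization.}
Section~\ref{sec:prelim} collects basic facts on elimination trees. Section~\ref{sec:overview} outlines the algorithm, and Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}. Section~\ref{sec:further} lists open problems.

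\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
We write $V=V(G)$ and $[r]=\{1,\dots,r\}$. A set $U\subseteq V$ is \emph{connected} if $G[U]$ is connected. The \emph{components} of $U$ are the vertex sets of the components of $G[U]$. We denote by $N(U)$ the set of vertices outside $U$ with a neighbor in $U$.

\paragraph{Tubes and rotations.}
For an elimination tree $T$, let $T(v)$ be the set of descendants of $v$, including $v$. These sets are the \emph{tubes} of $T$, and $v$ is the \emph{root} of $T(v)$. The tubes of the children of $v$ are the components of $T(v)\setminus\{v\}$. The ends of an edge of $G$ are always \emph{comparable} in $T$, that is, one is an ancestor of the other. We let $\depth_T(v)$ be the number of strict ancestors of $v$.

Let $u$ be the parent of $v$. After the rotation of $uv$, the tube of $v$ is the old set $T(u)$, and the tube of $u$ is the component of $T(u)\setminus\{v\}$ containing $u$. Every other vertex keeps its tube. Hence a rotation destroys exactly one tube, namely the old set $T(v)$, and creates exactly one.

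\paragraph{Orderings.}
An ordering $\pi$ of $V$ defines an elimination tree $T_\pi$, obtained by deleting the earliest vertex of the current component at each stage. We have $T_\pi=T$ exactly when $\pi$ lists every vertex before its strict descendants in $T$. A \emph{swap} exchanges two consecutive vertices $u,v$ of $\pi$. It is \emph{paid} if $u$ and $v$ lie in the same component of the set formed by $u$, $v$, and all later vertices. Otherwise it is \emph{free}.

We use the following standard facts (see~\cite{Pos09,MP15}). A free swap does not change $T_\pi$, and any two orderings defining the same tree are linked by free swaps. A paid swap of $u,v$ performs the rotation of $uv$, and every rotation arises in this way. Consequently, $\dist(T_\pi,T_{\pi'})$ is the least number of paid swaps in a sequence of swaps from $\pi$ to $\pi'$. We also get the following.

\begin{observation}\label{obs:reverse}
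If $x$ is a strict ancestor of $y$ before a rotation and a descendant of $y$ after it, then this is the rotation of $xy$.
\end{observation}

\paragraph{Projections.}
For a connected set $U$ and $T=T_\pi$, let $T|_U$ be the elimination tree of $G[U]$ defined by the restriction of $\pi$ to $U$. A swap of two vertices of $U$ that is free in $G$ is free in $G[U]$, so $T|_U$ does not depend on the choice of $\pi$. For $u\in U$, the tube of $u$ in $T|_U$ is connected and has $u$ as its earliest vertex, so it is contained in $T(u)$. Thus ancestors in $T|_U$ are ancestors in $T$. Statements like the next one appear in~\cite{MP15,CLP18,Ito23}.

\begin{lemma}\label{lem:basic}
Let $T,T'$ be elimination trees of $G$.
\begin{enumerate}
\item[(a)] If $U_1,\dots,U_r$ are disjoint connected sets, then $\sum_i\dist(T|_{U_i},T'|_{U_i})\le\dist(T,T')$.
\item[(b)] For $v\in V$, at most $\depth_T(v)$ rotations turn $T$ into the tree with root $v$ and subtrees $T|_U$, where $U$ ranges over the components of $V\setminus\{v\}$.
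\item[(c)] If $G$ is a tree, then a sequence of $\Oh(n\log n)$ rotations from $T$ to $T'$ can be found in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a swap affects the restriction to at most one set $U_i$, and it is paid there only if it is paid in $G$. For (b), take an ordering of $T$ that starts with the path from the root to $v$, and move $v$ to the front. For (c), apply (b) to a centroid of $G$ in both trees, and recurse.
\end{proof}

We call the operation in (b) \emph{raising} $v$.

\section{Overview of the main ideas of the algorithm}\label{sec:overview}

The algorithm transforms $T$ and $T'$ into a common tree, which it builds from the root down by raising the same vertices in both. By Lemma~\ref{lem:basic}(a), the distances in the resulting subproblems add up to at most $k=\dist(T,T')$, whichever vertices were raised. So errors do not compound, and it suffices to perform one \emph{round}: raise vertices, at small cost, until no component has more than $3n/4$ vertices.

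Raising a balanced separator would complete a round, but it may be far too expensive. We therefore proceed in steps. The tubes of $T$ with more than $n/2$ vertices form a chain $C_0\supset C_1\supset\cdots$, and those of $T'$ form a chain $C'_0\supset C'_1\supset\cdots$. We keep the one oversized component inside some set $C_i\cap C'_j$. While it is there, raising a vertex costs only its depth within $C_i$ plus its depth within $C'_j$. Advancing from $(i,j)$ to a later pair is a weighted separation problem, which can be solved up to a logarithmic factor. The best sequence of steps, called a \emph{plan}, is then found by a shortest path computation.

The core of the proof is that a cheap plan exists (cf.\ Lemma~\ref{lem:main}). We follow the chain of large tubes along an optimal rotation sequence. Each rotation changes at most two consecutive links of the chain, so the chains sweep out a diagram with at most $k$ cells, each bounded by at most four arcs. As in the planar separator theorem and in Baker's technique~\cite{LT79,Bak94}, we cut this diagram along breadth-first layers that are $\Oh(\sqrt k)$ apart and have total size $\Oh(\sqrt k)$. Each chosen layer matches a tube of $T$ with a tube of $T'$. The layers account for only $\Oh(\sqrt k)$ vertices of $G$, which we can afford to raise from any depth. Between consecutive layers we raise $\Oh(\sqrt k)$ further vertices, and we show that these are \emph{local}: they lie between the two layers in both trees. Altogether, each tube is crossed by $\Oh(\sqrt k)$ raised vertices, and the only tubes crossed are ones that the optimal sequence destroys or creates.

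\section{Formal description of the approximation algorithm}\label{sec:algo}

Until Section~\ref{sec:wrap} we fix an instance with $k=\dist(T,T')\ge1$. The algorithm does not need to know $k$.

\subsection{Spines, steps, and plans}

A set is \emph{large} if it has more than $n/2$ vertices. For $S\subseteq V$, let $\bg(S)$ be the large component of $S$, or $\emptyset$ if there is none. This operator is monotone under inclusion, and for all $S,X\subseteq V$,
\begin{equation}\label{eq:big}
\bg(\bg(S)\setminus X)=\bg(S\setminus X).
\end{equation}
The \emph{spine} of $T$ is the chain $V=C_0\supset C_1\supset\dots\supset C_p=\emptyset$, where $C_{i+1}=\bg(C_i\setminus\{u_i\})$ and $u_i$ is the root of $C_i$. Its nonempty members are the large tubes of $T$, and $\depth_T(u_i)=i$. Let $V=C'_0\supset\dots\supset C'_q=\emptyset$ be the spine of $T'$. For $0\le i\le p$ and $0\le j\le q$, put $Q_{ij}=C_i\cap C'_j$, and give each $v\in Q_{ij}$ the weight
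\[
w_{ij}(v)=(\depth_T(v)-i)+(\depth_{T'}(v)-j)\ \ge 0 .
\]

\begin{definition}[steps and plans]
Let $\gamma\in\{1/2,3/4\}$, and let $(i,j)\ne(i',j')$ satisfy $i\le i'$ and $j\le j'$. A \emph{$\gamma$-step} from $(i,j)$ to $(i',j')$ is a set $S\subseteq Q_{ij}$ such that every component of $Q_{ij}\setminus S$ with more than $\gamma n$ vertices is contained in $Q_{i'j'}$. Its \emph{cost} is $w_{ij}(S)=\sum_{v\in S}w_{ij}(v)$. A \emph{$\gamma$-plan} is a sequence of consecutive $\gamma$-steps leading from $(0,0)$ to $(p,q)$. Its cost is the sum of the costs of its steps.
\end{definition}

We say that $T$ and $T'$ have been \emph{reduced along} $X\subseteq V$ if they have been transformed into two trees of the following form. Both have the same top part, with vertex set $X$. Below it hang the subtrees $T|_U$ in the first tree and $T'|_U$ in the second, where $U$ ranges over the components of $V\setminus X$.

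\begin{lemma}\label{lem:execute}
Given a $3/4$-plan of cost $W$, we can reduce $T$ and $T'$, in polynomial time and with at most $W$ rotations in total, along a set $X$ such that every component of $V\setminus X$ has at most $3n/4$ vertices.
\end{lemma}
\begin{proof}
Start with $X=\emptyset$. At any moment, let $E$ be the component of $V\setminus X$ with more than $3n/4$ vertices; we stop as soon as there is none. We maintain that $E\subseteq Q_{ij}$ when the plan is at $(i,j)$.

To execute a step $S$ from $(i,j)$ to $(i',j')$, go through the vertices $v\in S$. If $v$ belongs to the current set $E$, raise it in the subtrees $T|_E$ and $T'|_E$, and add it to $X$. The ancestors of $v$ in $T|_E$ are ancestors of $v$ in $T$ that lie in $C_i$, and similarly for $T'$. So this takes at most $w_{ij}(v)$ rotations.

The set $E$ only shrinks. If it still exists after the step, it is a connected subset of $Q_{ij}\setminus S$ with more than $3n/4$ vertices, and hence $E\subseteq Q_{i'j'}$. Since $Q_{pq}=\emptyset$, we stop by the end of the plan.
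\end{proof}

\subsection{Computing a plan}

The next proof combines a spreading-metric relaxation~\cite{ENRS99} with region growing~\cite{LR99,GVY96}. Both techniques are standard, and we include the details for the variant we need.

\begin{lemma}\label{lem:compute}
In polynomial time we can compute a $3/4$-plan whose cost is at most $16\ln(2n)$ times the minimum cost of a $1/2$-plan.
\end{lemma}
\begin{proof}
It suffices to prove the analogous statement for a single step from a given pair $(i,j)$ to a given pair $(i',j')$. The plan is then a shortest path in an acyclic digraph on at most $(n+1)^2$ pairs.

Write $Q=Q_{ij}$, $Q'=Q_{i'j'}$, and $w=w_{ij}$. Consider the linear program with variables $x_v\ge0$ for $v\in Q$, and $y_{uv}\in[0,1]$ for $u\in Q\setminus Q'$ and $v\in V$. It minimizes $\sum_v w(v)x_v$ subject to the following constraints for each $u\in Q\setminus Q'$:
\[
y_{uu}\le x_u,\qquad y_{uv}\le y_{uv'}+x_v\ \text{ for all adjacent } v,v'\in Q,\qquad \sum_{v\in V}y_{uv}\ge n/2 .
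\]
A $1/2$-step $S$ gives a feasible solution of the same cost: let $x$ be the indicator of $S$, and let $y_{uv}$ be $0$ if $u,v$ are in the same component of $Q\setminus S$ and $1$ otherwise. Let $(x,y)$ be an optimal solution and $\omega$ its value. The \emph{length} of a path in $G[Q]$ is the sum of $x$ over all its vertices. The constraints imply that $y_{uv}$ is at most the length of any $u$--$v$ path in $G[Q]$.

We round as follows, starting from the graph $G[Q]$ and $S=\emptyset$. Pick a vertex $z$ of the remaining graph, and let $d(v)$ be the least length of a $z$--$v$ path in that graph. For $\rho\ge0$ put
\[
B_\rho=\{v: d(v)\le\rho\},\qquad \partial_\rho=\{v: d(v)-x_v\le\rho<d(v)\}.
\]
Then $z\in B_\rho\cup\partial_\rho$, and all remaining vertices of $N(B_\rho)$ lie in $\partial_\rho$. Some $\rho\in[0,1/8)$ satisfies
\begin{equation}\label{eq:grow}
w(\partial_\rho)\le 8\ln(2n)\Bigl(\frac{\omega}{n}+\sum_{v\in B_\rho\cup\partial_\rho}w(v)x_v\Bigr).
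\end{equation}
Indeed, if $\omega=0$ then $w(\partial_\rho)=0$. Otherwise consider $f(\rho)=\omega/n+\int_0^\rho w(\partial_t)\,dt$. It is at most the bracket in~\eqref{eq:grow}, and hence at most $2\omega$. If~\eqref{eq:grow} always failed, we would have $f'>8\ln(2n)f$ at all but finitely many points of $[0,1/8)$, and so $f(1/8)>2n f(0)=2\omega$, a contradiction. The sets $B_\rho$ and $\partial_\rho$ change only $\Oh(n)$ times, so we can find such a $\rho$. Add $\partial_\rho$ to $S$, delete $B_\rho\cup\partial_\rho$, and repeat until no vertex remains.

Summing~\eqref{eq:grow} over the at most $n$ iterations gives $w(S)\le16\ln(2n)\,\omega$. Each component $U$ of $Q\setminus S$ lies in one of the balls $B_\rho$. If $U$ contains a vertex $u\notin Q'$, then $y_{uv}\le1/4$ for all $v\in U$. Thus $n/2\le\sum_v y_{uv}\le n-\frac34|U|$, and $|U|\le 2n/3$. Therefore $S$ is a $3/4$-step.
\end{proof}

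\subsection{The diagram of a rotation sequence}

The objects in this subsection are used only in the analysis. Fix a shortest sequence $T=T_0,T_1,\dots,T_k=T'$. We view each spine as a directed path. Each \emph{node} $z$ carries a member $C(z)$ of the chain, and the arc leaving $z$ is \emph{labeled} with the root of $C(z)$.

Consider the rotation of $uv$, where $u$ is the parent, and let $A$ be the tube of $u$ before the rotation. If $A$ is not large, the labeled spine does not change. Suppose that $A$ is large, and put $A^-=\bg(A\setminus\{u,v\})$. Before the rotation, the spine goes from $A$ to $\bg(A\setminus\{u\})$ by an arc labeled $u$. If that set contains $v$, it is the tube of $v$, and an arc labeled $v$ leads on to $A^-$. Otherwise it already equals $A^-$, by~\eqref{eq:big}. After the rotation the same holds with $u$ and $v$ exchanged, and the rest of the spine is unchanged. So the rotation replaces a subpath from $A$ to $A^-$ with another one. Both have one or two arcs, with labels in $\{u,v\}$. The middle node of the old subpath, if any, carries the destroyed tube, and the middle node of the new one carries the created tube.

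\begin{definition}[diagram]
The \emph{diagram} $\Gamma$ is the following labeled directed multigraph. Start with the spine $P$ of $T$. For each rotation that changes the labeled spine, attach the new subpath to the two corresponding nodes of the current spine. We always use new arcs and, if there is a middle node, a new node. The old and the new subpath together form a \emph{cell}. We denote by $P'$ the final spine, which is that of $T'$.
\end{definition}

There are at most $k$ cells. Each has at most four arcs and at most two distinct labels. From now on, paths, cycles, and connectivity in $\Gamma$ ignore directions unless stated otherwise. Each attached subpath increases the dimension of the cycle space over $\mathbb F_2$ by one, and its cell contains a new arc. Hence the cells form a basis of the cycle space.

For $Y\subseteq V$ and a node $z$, put $\Phi_Y(z)=\bg(C(z)\setminus Y)$. If $z\to z'$ is an arc with label $u$, then~\eqref{eq:big} gives
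\begin{equation}\label{eq:arc}
\Phi_Y(z')=\bg\bigl(\Phi_Y(z)\setminus\{u\}\bigr).
\end{equation}
If $u\in Y$, the right-hand side is $\Phi_Y(z)$. This proves the following.

\begin{observation}\label{obs:const}
The function $\Phi_Y$ is constant along every path of $\Gamma$ whose labels belong to $Y$.
\end{observation}

A node that leaves the current spine never returns. So the nodes shared by $P$ and $P'$ lie on all intermediate spines, and every replacement happens between two consecutive shared nodes. These nodes therefore split $\Gamma$ into a chain of \emph{pieces}; a piece may be a single arc.

Fix a piece with first node $s$, last node $t$, and $\kappa$ cells. Every node of the piece lies on a directed path from $s$ to $t$. Let $\lambda(z)$ be the distance from $s$ to $z$ in the piece, and let $\ell=\lambda(t)$. For $0<r<\ell$, define:
\begin{itemize}
\item $R_r$, the component containing $t$ of the subgraph of the piece induced by $\{z:\lambda(z)\ge r\}$;
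\item $Z_r=\{z\in R_r:\lambda(z)=r\}$;
\item $\delta_r$, the set of arcs of the piece with exactly one end in $R_r$;
\item $X_r\subseteq V$, the set of all labels on the cells that meet $\delta_r$.
\end{itemize}
We also set $Z_0=\{s\}$, $Z_\ell=\{t\}$, and $X_0=X_\ell=\emptyset$.

\begin{lemma}\label{lem:layers}
The following hold for $0\le r\le\ell$.
\begin{enumerate}
\item[(a)] Any two nodes of $Z_r$ are joined by a path whose labels belong to $X_r$.
\item[(b)] If $\lambda(z)<r$, then every path in the piece from $z$ to $t$ meets $Z_r$.
\item[(c)] If $r<r'\le\ell$, then from every node of $Z_{r'}$ there is a path to $Z_r$ with $r'-r$ arcs, along which $\lambda$ strictly decreases.
\end{enumerate}
Moreover, $\sum_r|X_r|\le4\kappa$.
\end{lemma}
\begin{proof}
Items (a)--(c) are clear for $r\in\{0,\ell\}$, so let $0<r<\ell$. Every arc of $\delta_r$ joins a node of $Z_r$ to a node with $\lambda=r-1$, and every node of $Z_r$ is an end of such an arc. This gives (b). For (c), note that $Z_{r'}\subseteq R_r$, and follow a shortest path towards $s$. It stays in $R_r$ as long as $\lambda\ge r$.

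For (a) we use a cycle-space argument, as in~\cite{Tim13}. The set $R_r$ is connected. Its complement in the piece is also connected, because a shortest path to $s$ from a node outside $R_r$ avoids $R_r$. Hence $\delta_r$ is a minimal nonempty cut. Suppose that $\delta_r$ splits into two nonempty parts such that no cell meets both. Every cell has an even number of arcs in $\delta_r$, and hence in the first part. The cells of the piece generate its cycle space, so every cycle of the piece has an even number of arcs in the first part. That part is therefore a cut, contradicting minimality. Thus either $\delta_r$ is a single arc, in which case $|Z_r|=1$, or the cells meeting $\delta_r$ form a connected subgraph that contains $\delta_r$. In both cases (a) follows.

Finally, $\lambda$ takes at most three consecutive values on a cell. So a cell meets at most two of the sets $\delta_r$, and it contributes at most two labels for each.
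\end{proof}

\subsection{Existence of a cheap plan}

We can now prove the main lemma.

\begin{lemma}\label{lem:main}
There is a $1/2$-plan of cost at most $20\sqrt k\cdot\min\{k,n\}$.
\end{lemma}
\begin{proof}
Let $m=\min\{k,n\}$ and $b=\lceil2\sqrt k\,\rceil$. In each piece, \emph{choose} the levels $0$ and $\ell$, together with all levels in one residue class modulo $b$. By Lemma~\ref{lem:layers}, we can take the class so that the chosen levels satisfy $\sum|X_r|\le4\kappa/b$. Consecutive chosen levels differ by at most $b$.

Let $a_r$ and $a'_r$ be the first nodes of $P$ and $P'$, respectively, that lie in $Z_r$. If $r<r'$, then $a_r$ strictly precedes $a_{r'}$. This is clear for $r=0$; otherwise $a_r$ is the first node of $P$ in $R_r$, and $a_{r'}\in R_r\setminus Z_r$. The same holds on $P'$. So, as we go through the chosen levels of all the pieces, the positions of $a_r$ on $P$ and of $a'_r$ on $P'$ form an increasing sequence of pairs from $(0,0)$ to $(p,q)$. We build the plan along this sequence.

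Let $r<r'$ be consecutive chosen levels of a piece, with corresponding pairs $(i,j)$ and $(i',j')$. Put $Y=X_r\cup X_{r'}$. By Lemma~\ref{lem:layers}(a) and Observation~\ref{obs:const}, the function $\Phi_Y$ is constant on $Z_r$ and constant on $Z_{r'}$. Let $D$ be its value on $Z_{r'}$, so that
\begin{equation}\label{eq:D}
D=\bg(C_{i'}\setminus Y)=\bg(C'_{j'}\setminus Y).
\end{equation}
Let $\Pi$ be a path from $a_{r'}$ to $Z_r$ given by Lemma~\ref{lem:layers}(c), and let $F$ be its set of labels. Then $|F|\le b$.

\medskip\noindent\fbox{\textbf{Case 1}: $D=\emptyset$.}\medskip

The nodes $a_r$ and $a_{r'}$ are joined by a path with labels in $Y\cup F$. By Observation~\ref{obs:const},
\[
\bg(C_i\setminus(Y\cup F))=\bg(C_{i'}\setminus(Y\cup F))=\emptyset .
\]
Hence $S=(Y\cup F)\cap Q_{ij}$ is a $1/2$-step from $(i,j)$ directly to $(p,q)$. We take this step and end the plan. This case occurs at the latest when $(i',j')=(p,q)$.

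\medskip\noindent\fbox{\textbf{Case 2}: $D\ne\emptyset$.}\medskip

We take $S=N(D)\cap Q_{ij}$. By~\eqref{eq:D}, we have $D\subseteq Q_{i'j'}\subseteq Q_{ij}$. So $D$ is the large component of $Q_{ij}\setminus S$, and $S$ is a $1/2$-step from $(i,j)$ to $(i',j')$.

\begin{claim}\label{cl:local}
In Case 2, every $v\in S\setminus Y$ belongs to $F$ and lies outside $C_{i'}\cup C'_{j'}$.
\end{claim}
\begin{cproof}
The vertex $v$ lies in $N(D)\setminus Y$, and $D$ is a component of both $C_{i'}\setminus Y$ and $C'_{j'}\setminus Y$. This gives the second assertion.

Every node $z$ of $\Pi$ satisfies $D\subseteq\Phi_Y(z)$. Indeed, if $z\ne a_{r'}$ then $\lambda(z)<r'$. So a directed path from $z$ to $t$ meets $Z_{r'}$ by Lemma~\ref{lem:layers}(b), and $\Phi_Y$ only shrinks along directed paths.

Since $v\in C_i\setminus Y$ has a neighbor in $D$, we have $v\in\Phi_Y(a_r)$. Thus $v\in\Phi_Y(z)$ when $z$ is the end of $\Pi$ in $Z_r$. At the other end, $v\notin\Phi_Y(a_{r'})=D$. So $\Pi$ contains an arc $z\to z'$, with label $u$ say, such that $v$ lies in exactly one of $\Phi_Y(z)$ and $\Phi_Y(z')$. By~\eqref{eq:arc}, the set $\Phi_Y(z')$ is a component of $\Phi_Y(z)\setminus\{u\}$, so $v\in\Phi_Y(z)\setminus\Phi_Y(z')$. As $v$ has a neighbor in $D\subseteq\Phi_Y(z')$, this forces $v=u\in F$.
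\end{cproof}

In both cases, then, $S\subseteq Y\cup F$, so $S$ consists of labels of the piece. It remains to bound the cost. For $v\in S$, the term $\depth_T(v)-i$ is the number of tubes $\tau$ of $T$ with $v\in\tau\subsetneq C_i$. We say that $v$ \emph{crosses} these tubes in this step. Call a tube of $T$ \emph{unstable} if some tree among $T_1,\dots,T_k$ does not have it as a tube. Each rotation destroys one tube, so there are at most $m$ unstable tubes.

\begin{claim}\label{cl:unstable}
Every crossed tube is unstable.
\end{claim}
\begin{cproof}
Let $v$ cross $\tau$. Since $v$ is a label, it is the root of a large tube in some $T_h$, and then all tubes of $T_h$ containing $v$ are large. This settles the case where $\tau$ is not large.

If $\tau$ is large, it is carried by a node of $P$ that comes after $a_r$. As $v$ labels an arc of the piece, $v\notin C(t)$, so this node comes strictly before $t$. It is therefore not shared with $P'$. Hence it was dropped as the middle node of a replaced subpath, and the corresponding rotation destroyed $\tau$.
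\end{cproof}

We count the crossings in three groups.
\begin{itemize}
\item \emph{Vertices of $Y$.} Each chosen level is used in at most two steps, so the sizes of the sets $Y$ sum to at most $8k/b$. These vertices cause at most $8km/b$ crossings.
\item \emph{Vertices of $S\setminus Y$ in Case 1.} This case occurs once, so these vertices cause at most $bm$ crossings.
\item \emph{Vertices of $S\setminus Y$ in Case 2.} By Claim~\ref{cl:local}, a tube $\tau$ crossed by such a vertex satisfies $\tau\subseteq C_i$ and $\tau\not\subseteq C_{i'}$. For a given $\tau$, this holds in at most one step, and in that step $|S\setminus Y|\le b$. These vertices cause at most $bm$ crossings.
\end{itemize}
The terms $\depth_{T'}(v)-j$ are bounded in the same way, by reading the rotation sequence backwards. Since $2\sqrt k\le b\le3\sqrt k$, the plan costs at most $2m(8k/b+2b)\le20m\sqrt k$.
\end{proof}

\subsection{Wrapping up the algorithm}\label{sec:wrap}

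\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T=T'$, we stop. Otherwise we compute a plan with Lemma~\ref{lem:compute} and execute it with Lemma~\ref{lem:execute}. We then recurse on $(G[U],T|_U,T'|_U)$ for every component $U$ of $V\setminus X$. In the end, both trees have been turned into the same tree. We output the rotations applied to $T$, followed by the inverses of those applied to $T'$ in reverse order.

The sets $U$ treated at depth $d$ of the recursion are disjoint and connected, and they have at most $n_d=(3/4)^dn$ vertices. So the recursion has depth $\Oh(\log n)$, and the running time is polynomial. The instance on $U$ consists of the projections of the original trees. By Lemma~\ref{lem:basic}(a), the numbers $k_U=\dist(T|_U,T'|_U)$ at a fixed depth sum to at most $k$.

By Lemmas~\ref{lem:execute}, \ref{lem:compute}, and~\ref{lem:main}, the number of rotations made at depth $d$ is $\Oh(\sigma_d\log n)$, where
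\[
\sigma_d=\sum_U\sqrt{k_U}\,\min\{k_U,|U|\}.
\]
Bounding the minimum by $\sqrt{k_U|U|}$ gives $\sigma_d\le k\sqrt{n_d}$. Bounding it by $|U|$ and using the Cauchy--Schwarz inequality gives $\sigma_d\le\sqrt{k\,n\,n_d}$. Both bounds decrease geometrically with $d$, which yields the first two estimates of the theorem. Bounding the minimum by $k_U$ gives $\sigma_d\le k^{3/2}$, which yields the third.
\end{proof}

\begin{corollary}\label{cor:trees}
On trees, \textsc{Minimum Rotation Distance} has a polynomial-time $\Oh(n^{1/3}\log^2n)$-approximation algorithm.
\end{corollary}
\begin{proof}
Return the shorter of the sequences given by Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(c). The first is short enough if $k\le n^{2/3}$, and the second otherwise.
\end{proof}

\section{Hardness results on tree associahedra}\label{sec:hard}

We introduce the source problem in Section~\ref{sec:formulas}. We reduce it to trees of radius three in Section~\ref{sec:radius}, and to trees of maximum degree three in Section~\ref{sec:degree}. Section~\ref{sec:hyper} deals with hypergraphic polytopes.

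\subsection{Monotone formulas of depth three}\label{sec:formulas}

In this paper, a \emph{formula} $\varphi$ on a set $A$ of variables is a nonempty list of \emph{clauses}. A clause is a nonempty list of \emph{terms}, and a term is a nonempty subset of $A$. A set $A'\subseteq A$ \emph{satisfies} $\varphi$ if every clause has a term contained in $A'$. Let $\opt(\varphi)$ be the least size of such a set. The \emph{size} $s$ of $\varphi$ is the sum of the sizes of its terms. We assume that every variable occurs, so $1\le\opt(\varphi)\le|A|\le s$.

Computing $\opt(\varphi)$ is the depth-three case of \textsc{Minimum Monotone Satisfying Assignment}~\cite{ABMP01}. Its hardness follows from low-error PCPs, as in~\cite{DS04,Hir22}. We recall the short argument, starting from the following result.

\begin{theorem}[Dinur, Harsha, and Kindler~{\cite[Section 5]{DHK15}}]\label{thm:pcp}
Every language in $\NP$ has a PCP verifier with perfect completeness that, on inputs of length $\nu$, uses $\Oh(\log\nu)$ random bits, makes $q\le(\log\log\nu)^{\Oh(1)}$ nonadaptive queries, reads $\Oh(\log\nu)$ bits of the proof in total, and has soundness error $\delta\le\nu^{-1/(\log\log\nu)^{\Oh(1)}}$.
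\end{theorem}

The Sliding Scale Conjecture~\cite{BGLR93} implies the same statement with $q=\Oh(1)$ and $\delta=\nu^{-\Omega(1)}$.

\begin{proposition}\label{prop:gap}
Suppose that \textsc{Sat} has a verifier as above, with parameters $q$ and $\delta$. Then, given a formula $\varphi$ of size $\nu^{\Oh(1)}$ and an integer $M$, it is $\NP$-hard to distinguish $\opt(\varphi)\le M$ from $\opt(\varphi)\ge\delta^{-1/q}M$.
\end{proposition}
\begin{proof}
Let $\mu_j$ be the number of queries to position $j$ of the proof, summed over all random strings, and let $M=\sum_j\mu_j$. Create $\mu_j$ variables for each pair $(j,\sigma)$, where $\sigma$ is a symbol of the alphabet. Create a clause for each random string, with one term for each accepted assignment of symbols to the queried positions. This term consists of all the variables of the pairs $(j,\sigma)$ in the assignment. If some clause is empty, the input is a no-instance; so we may assume that none is. The formula has polynomial size, and a proof that is always accepted gives a satisfying set of size $M$.

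Conversely, let $A'$ be a satisfying set of size $gM$. Let $\Lambda_j$ be the set of symbols $\sigma$ such that all variables of $(j,\sigma)$ are in $A'$. Then $\sum_j\mu_j|\Lambda_j|\le gM$, so the mean of $|\Lambda_j|$ over all queries is at most $g$. Choose the symbol at each queried position $j$ uniformly and independently from $\Lambda_j$. A random string that queries $j_1,\dots,j_q$ then accepts with probability at least $\prod_e|\Lambda_{j_e}|^{-1}$. By two applications of the inequality between arithmetic and geometric means, the mean of these products is at least $g^{-q}$. For a no-instance this gives $g^{-q}\le\delta$.
\end{proof}

\subsection{Trees of radius three}\label{sec:radius}

\begin{theorem}\label{thm:reduction}
From a formula $\varphi$ of size $s$ we can construct, in polynomial time, a tree $G$ of radius at most three with $\Oh(s^7)$ vertices, elimination trees $T,T'$ of $G$, and an integer $B$ such that
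\[
B\cdot\opt(\varphi)\ \le\ \dist(T,T')\ \le\ 18B\cdot\opt(\varphi).
\]
\end{theorem}
\begin{proof}
Let $K=4s^2$, $L=sK$, and $B=L^2=sKL$. The tree $G$ has a \emph{hub} $h$, whose neighbors are:
\begin{itemize}
\item one vertex for each variable $a\in A$, also denoted by $a$;
\item $B$ leaves called \emph{blockers}, and $sB$ leaves called \emph{padding};
\item for each clause, $KL$ leaves called its \emph{guards}.
\end{itemize}
For each occurrence of a variable $a$ in a term, add $K$ stars with $L$ leaves each, and join their \emph{centers} to $a$. In total there are $L$ centers and $B$ star leaves. For a variable or a center $v$, its \emph{outer neighbors} are its neighbors that are farther from $h$. Its \emph{branch} $G_v$ consists of $v$ and all vertices that $v$ separates from $h$.

Consider a clause with terms numbered $1,\dots,r$. For $t\in[r]$, let $W_t$ list the centers of the stars created for term $t$, and let $X_t$ list their leaves, star by star. Let $X_{r+1}$ list the guards of the clause. The \emph{block} of the clause is the sequence
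\[
X_1,\ \ X_2,W_1,\ \ X_3,W_2,\ \ \dots,\ \ X_{r+1},W_r .
\]
The ordering $\pi$ lists the blocks of all clauses, then the blockers, then the variables, then the padding, and finally $h$. The ordering $\pi'$ is obtained from $\pi$ by reversing $X_1$ in every block. Let $T=T_\pi$ and $T'=T_{\pi'}$. Every suffix of either ordering is connected, so $T$ and $T'$ are paths.

The idea is as follows. Reversing $X_1$ directly is too expensive, so its leaves must first be cut off from the hub. One way is to raise all variables of the first term, at a cost of about $B$ each. The other way is to move centers of $W_1$ up to their leaves. But $X_2$ is in the way, and moving many centers across it is too expensive unless $X_2$ has been cut off as well. The same choice now arises for the second term, and so on. The guards cannot be cut off cheaply, so all variables of some term must be raised.

\medskip\noindent\emph{Upper bound.}
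Let $A'$ be a smallest satisfying set. We apply the following four phases to each of $\pi$ and $\pi'$.

\emph{Phase 1.} Move the variables of $A'$ to the front, in a fixed order. At most $5B$ vertices precede the padding, so this costs at most $5B|A'|$. The components of $V\setminus A'$ can now be treated separately. In the next two phases we work in the component of $h$.

In each clause, choose a term $t$ contained in $A'$. Then $X_t$ lies outside the component of $h$. So what remains of the block starts with a \emph{segment} that consists exactly of the remaining stars of the terms $1,\dots,t-1$, with both their centers and their leaves. The segment is empty if $t=1$. Outside the segments, the two orderings of the component agree.

\emph{Phase 2.} Process the stars of each segment according to the position of their leaves, from last to first. Move the center to the left until it is just before its leaves. It passes its own $L$ leaves, fewer than $L$ other centers, and leaves of stars processed earlier. A swap with a leaf of the last kind is free: the center of that leaf comes earlier in the ordering, and it separates the leaf from the moving center. So this phase costs at most $2L\cdot L=2B$.

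\emph{Phase 3.} In each segment, move the centers to the front of the segment, in a fixed order. Every leaf of the segment follows its own center, so only swaps between two centers are paid. This costs at most $L^2=B$.

\emph{Phase 4.} In the component of $h$, the two orderings now differ only in the order of the star leaves within each segment. Hence the two elimination trees can differ only inside the subtrees on the components of the sets $G_v\setminus\{v\}$, where $v$ is in $A'$ or is a center in a segment. These components are stars or single vertices. Raising the center of each such star costs at most $B$ in total, and makes the trees equal.

Each side uses at most $5B|A'|+4B\le9B\cdot\opt(\varphi)$ rotations, as required.

\medskip\noindent\emph{Lower bound.}
Let $T=T_0,\dots,T_k=T'$ be a rotation sequence. Since $\opt(\varphi)\le s$, we may assume that $k<sB$. The tubes $T(z)$ of the $sB$ padding vertices $z$ are distinct, so one of them is a tube of every $T_i$. It consists of $h$ and padding. Thus all strict descendants of $h$, in every $T_i$, are padding.

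Call a vertex \emph{anchored} if it is a strict ancestor of $h$ in every $T_i$. Any two anchored vertices are comparable in every $T_i$. Call a variable or a center \emph{active} if, in some $T_i$, it is an ancestor of one of its outer neighbors. Since adjacent vertices are always comparable, we have:
\begin{itemize}
\item all variables, blockers, and guards are anchored;
\item the outer neighbors of an anchored variable or center that is not active are anchored.
\end{itemize}

\begin{claim}\label{cl:cross}
Let $v$ be anchored and active, and let $z\notin G_v$ be anchored. Suppose that $\pi$ places $z$ before $v$ and after all outer neighbors of $v$. Then some rotation involves $z$ and a vertex of $G_v$.
\end{claim}
\begin{cproof}
Suppose not. The vertices $z$ and $v$ are always comparable, so Observation~\ref{obs:reverse} gives $v\in T_i(z)$ for all $i$. Let $x$ be an outer neighbor of $v$. Initially $x\notin T_0(z)$. The tube of $z$ grows only when $z$ is rotated with its parent $y$ in some $T_i$, and it then becomes $T_i(y)$. By assumption, $y\ne x$. The set $T_i(z)$ is a component of $T_i(y)\setminus\{y\}$, and it contains the neighbor $v$ of $x$. So $x\in T_i(y)$ implies $x\in T_i(z)$. Hence $x$ never enters the tube of $z$. As $T_i(v)\subseteq T_i(z)$ for all $i$, the vertex $v$ is not active, a contradiction.
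\end{cproof}

Let $A'$ be the set of active variables. Apply Claim~\ref{cl:cross} to each $a\in A'$ and each blocker. The branches of the variables are disjoint, so the rotations obtained are distinct, and $k\ge B|A'|$. The next claim therefore completes the proof.

\begin{claim}
The set $A'$ satisfies $\varphi$.
\end{claim}
\begin{cproof}
Suppose that some clause with $r$ terms has a variable $a_t\notin A'$ in each term $t\in[r]$. The $K$ centers created for this occurrence of $a_t$ are anchored. Call $t$ \emph{open} if at least $K/2$ of them are active, and declare $r+1$ not open. If $t\in[r+1]$ is not open, then $X_t$ contains at least $KL/2$ anchored vertices.

If $1$ is not open, then these vertices of $X_1$ appear in opposite orders in $T$ and $T'$. By Observation~\ref{obs:reverse}, every pair of them is rotated. Hence $k\ge\binom{KL/2}{2}\ge K^2L/4$.

Otherwise there is an open $t\in[r]$ such that $t+1$ is not open. In $\pi$, the list $X_{t+1}$ lies between $X_t$ and $W_t$. Apply Claim~\ref{cl:cross} to $K/2$ anchored active centers in $W_t$ and to $KL/2$ anchored vertices in $X_{t+1}$. The rotations obtained are distinct, so again $k\ge K^2L/4$.

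Since $K^2L/4=s^2KL=sB$, both cases contradict $k<sB$.
\end{cproof}

We conclude that $k\ge B\cdot\opt(\varphi)$.
\end{proof}

\subsection{Trees of maximum degree three}\label{sec:degree}

\begin{theorem}\label{thm:subcubic}
Theorem~\ref{thm:reduction} also holds for a tree of maximum degree three in place of a tree of radius at most three, with upper bound $\Oh(B\log B)\cdot\opt(\varphi)$.
\end{theorem}
\begin{proof}
Root the tree $G$ of Theorem~\ref{thm:reduction} at $h$. Replace each vertex $v$ that has $d\ge1$ children with a path $R(v)$ on vertices $v=v_1,v_2,\dots,v_d$, and attach its $i$-th child to $v_i$. For a leaf $v$, put $R(v)=\{v\}$. The resulting tree $G^*$ has maximum degree three and at most twice as many vertices as $G$. Extend $\pi$ and $\pi'$ by appending the new vertices in the same order.

For the lower bound, associate with each ordering of $G^*$ the ordering of $G$ that sorts the sets $R(v)$ by their earliest vertices. The two extended orderings give back $\pi$ and $\pi'$. A swap of $x,y$ in $G^*$ changes the associated ordering only if $x$ and $y$ are the earliest vertices of two different sets $R(u)$ and $R(v)$, and it then swaps $u$ and $v$. If this swap is paid in $G$, then $u$ and $v$ are joined by a path through later vertices. The sets $R(\cdot)$ along this path contain only $x$, $y$, and later vertices, so the swap is paid in $G^*$ as well. Hence the distance in $G^*$ is at least the distance in $G$.

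For the upper bound, perform Phases 1--3 unchanged; they involve no new vertex. Each variable or center $v=v_1$ still separates the rest of its expanded branch from all other vertices. So the swaps that were counted as free remain free. In Phase 4, the components on which the two elimination trees may differ are now trees with $\Oh(B)$ vertices in total. By Lemma~\ref{lem:basic}(c), they can be made equal with $\Oh(B\log B)$ rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Combine Proposition~\ref{prop:gap} with Theorem~\ref{thm:reduction} or Theorem~\ref{thm:subcubic}. We obtain trees on $n=\nu^{\Oh(1)}$ vertices on which it is $\NP$-hard to approximate the distance within a factor $\Omega(\delta^{-1/q}/\log\nu)$. By Theorem~\ref{thm:pcp}, we have $\delta^{-1/q}\ge\nu^{1/(\log\log\nu)^{\Oh(1)}}$. So the factor is at least $n^{1/(\log\log n)^c}$ for a large enough constant $c$ and large $\nu$. Under the Sliding Scale Conjecture, $\delta^{-1/q}=\nu^{\Omega(1)}$, and the factor is $n^{\Omega(1)}$.
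\end{proof}

\subsection{A consequence for hypergraphic polytopes}\label{sec:hyper}

The \emph{hypergraphic polytope} of a hypergraph $(V,\mathcal E)$ is the Minkowski sum of the standard simplices on its hyperedges. Its vertices are the acyclic orientations of the hypergraph. These are the maps that send each hyperedge to its earliest vertex in some ordering of $V$; see~\cite{CS25}.

\begin{corollary}\label{cor:hyper}
There is a constant $c$ such that distances on the hypergraphic polytope of $(V,\mathcal E)$ are $\NP$-hard to approximate within $N^{1/(\log\log N)^c}$, where $N=|V|+|\mathcal E|$. This holds even if $\mathcal E$ is the set of all paths of a tree.
\end{corollary}
\begin{proof}
Let $G$ be a tree and let $\mathcal E$ be the family of vertex sets of its paths, so that $N=\Oh(n^2)$. The earliest vertex of a path in an ordering $\pi$ is its highest vertex in $T_\pi$. Conversely, $u$ is an ancestor of $v$ in $T_\pi$ exactly when $u$ is the earliest vertex of the $u$--$v$ path. Hence two orderings define the same orientation if and only if they define the same elimination tree. The hypergraphic polytope and the graph associahedron of $G$ thus have the same normal fan, and therefore the same graph. The correspondence between their vertices is computable in polynomial time, so Theorem~\ref{thm:hard} applies.
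\end{proof}

\section{Further research}\label{sec:further}

Our upper and lower bounds do not match, and the right exponent remains open, both for general graphs and for trees. Our algorithm charges a raised vertex for every tube that it crosses, even if earlier steps have already moved that tube out of the way. Taking these savings into account may lead to an exponent below $1/2$. It would also be interesting to prove a polynomial lower bound on trees without the Sliding Scale Conjecture.

Theorem~\ref{thm:hard} leaves little room for constant-factor approximation. Caterpillars and trees of radius two are natural classes that it does not cover. Finally, we do not know whether a sublinear ratio is achievable on nestohedra. The proof of Claim~\ref{cl:local} uses that connectivity is defined by the edges of a graph.

\end{document}
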